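\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Flat formal connections for families of star products}
\author{Claude}
\date{Autonomous unpublished manuscript}

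\begin{document}

\begin{abstract}
Andersen, Masulli and Sch\"atz proved that a smooth family of natural star products on a symplectic manifold has a compatible formal connection exactly when its characteristic class is locally constant. We show that the connection can always be chosen flat, so that every family of K\"ahler structures has a formal Hitchin connection. We prove the same criterion for all differential star products, on symplectic manifolds and on Poisson manifolds with finite-dimensional second Poisson cohomology, and we show that it fails for general Poisson manifolds. We classify the flat connections, also in the presence of a symmetry group. Finally, we prove that the moduli space of flat $SU(n)$-connections on a surface of genus at least two has no mapping class group invariant differential star product. This disproves a conjecture of Andersen and Gammelgaard on the formal Hitchin connection.
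\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantization and formal connections}

The geometric quantization of the moduli space of flat $SU(n)$-connections on a surface depends on a point of Teichm\"uller space. The projectively flat connection of Hitchin \cite{Hit} and of Axelrod, Della Pietra and Witten \cite{ADW} removes this dependence. Andersen \cite{And} showed that its asymptotic expansion gives a flat connection on the corresponding bundle of Berezin--Toeplitz star product algebras. His construction needs a rigid holomorphic family of K\"ahler structures, as well as topological hypotheses. Andersen, Masulli and Sch\"atz \cite{AMS} then studied such connections for arbitrary families of star products.

Throughout, $\T$ is a connected manifold and star products are differential.

\begin{defn}[\cite{And,AMS}]
Let $\{\star_\sigma\}_{\sigma\in\T}$ be a smooth family of star products on a Poisson manifold $(M,\pi)$. A \emph{formal connection} is a connection $D_V=V+A(V)$ in the bundle $\T\times C^\infty(M)[[h]]$, where $A=hA_1+h^2A_2+\cdots$ and the $A_k$ are smooth $1$-forms on $\T$ with values in differential operators on $M$. It is \emph{compatible} with the family if each $D_V$ is a derivation of the fibrewise product. A flat compatible connection for a family of Berezin--Toeplitz products is called a \emph{formal Hitchin connection}.
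\end{defn}

The main theorem of \cite{AMS}, Theorem 1.3 there, concerns natural star products on a symplectic manifold. It says that a compatible connection exists if and only if the characteristic class is locally constant. The connection comes from Fedosov's construction \cite{Fed} and is curved in general. La Fuente-Gravy \cite{LFG} computed the leading term of its curvature and found it to be non-degenerate over the space of symplectic connections. For a general family of K\"ahler structures, \cite[Proposition 1.8]{AMS} gives a formal Hitchin connection modulo $h^2$.

\subsection{Existence of flat formal connections}

We call a family \emph{trivial} if it is obtained from one star product by a smooth family of equivalences. Our first result adds flatness to the theorem of \cite{AMS}, removes the naturality hypothesis, and goes beyond the symplectic case.

\begin{thm}\label{thm:main}
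For a smooth family $\{\star_\sigma\}_{\sigma\in\T}$ of star products on a Poisson manifold $(M,\pi)$, consider the following conditions.
\begin{enumerate}
\item All the $\star_\sigma$ are equivalent.
\item There is a compatible formal connection.
\item There is a flat compatible formal connection.
\item The family is trivial.
\end{enumerate}
Conditions {\rm(2)}, {\rm(3)} and {\rm(4)} are always equivalent, and they imply {\rm(1)}. If $\pi$ is symplectic, or if the Poisson cohomology $H^2_\pi(M)$ is finite-dimensional, then all four are equivalent.
\end{thm}

Condition (1) says that the Kontsevich class \cite{Kon} is constant. In the symplectic case it says that the characteristic class is constant \cite{BCG,GR}. Nothing is assumed about how the equivalences in (1) depend on $\sigma$. Both cases of the last assertion follow from one closedness condition, see Theorem \ref{thm:closed}.

The Berezin--Toeplitz products of a smooth family of K\"ahler structures form a smooth family of constant class (see \cite{KS} and \cite[Theorem 1.4]{AMS}). Hence we obtain:

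\begin{corollary}
Every smooth family of compatible K\"ahler structures on a compact symplectic manifold has a formal Hitchin connection, which can be chosen with trivial holonomy.
\end{corollary}

One would like (1) to imply (2) on every Poisson manifold. This is false, and for the following manifolds we can say exactly when it fails.

\begin{thm}\label{thm:liouville}
Let $\tau$ be irrational and let $\pi=(\partial_1+\tau\partial_2)\wedge\partial_3$ on the $3$-torus. Then {\rm(1)} implies {\rm(2)} for all smooth families of star products if and only if $\tau$ is not a Liouville number. For Liouville $\tau$ there is a counterexample with $\T=\R$ consisting of natural star products.
\end{thm}

The relation between connections and triviality over an interval is familiar, see Yashinski \cite{Yas} for Fr\'echet algebras. To pass from local to global triviality we average in a pro-unipotent group, an idea used in another form by Yekutieli \cite{Yek}. In the symplectic case, our proof that (1) implies (4) is a version with parameters of the classical induction of \cite{BCG,GR}. In the Poisson case each step of that induction may disturb all the earlier ones, and the main point is to make it converge.

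\subsection{Gauge transformations and symmetries}

Let a discrete group $\Gamma$ act on $M$ by Poisson diffeomorphisms and properly on $\T$, and suppose that the family is equivariant. Let $\tilde\Gamma$ be the group of pairs consisting of an element of $\Gamma$ and a lift of its action to the universal cover of $\T$. It is an extension of $\Gamma$ by $\pi_1(\T)$, and it acts on $M$ through $\Gamma$.

Fix a member $\star$ of the family and let $\Aut_0(\star)$ be its group of self-equivalences. A \emph{quantized action} of $\tilde\Gamma$ is an action on $(C^\infty(M)[[h]],\star)$ by automorphisms $\rho(\gamma)$ of the form $(\id+hP_1+\cdots)\circ\gamma$, with differential operators $P_k$ depending on $\gamma$. Such actions on symplectic manifolds were studied by de Kleijn \cite{dK}.

\begin{thm}\label{thm:class}
Suppose that the family has a compatible formal connection. Then the $\Gamma$-invariant flat compatible connections, up to equivariant gauge transformations, are in bijection with the quantized actions of $\tilde\Gamma$, up to conjugation by $\Aut_0(\star)$.
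\end{thm}

Both sets can be empty, already for $\Gamma=\Z^2$ and a symplectic $4$-torus (Proposition \ref{prop:Z2}). For trivial $\Gamma$ we get an extension of \cite[Theorem 1.6]{AMS}, together with its converse.

\begin{corollary}\label{cor:class}
If compatible connections exist, the gauge classes of flat ones are in bijection with $\Hom(\pi_1(\T),\Aut_0(\star))/\Aut_0(\star)$. For $\pi\neq0$, there is exactly one class if and only if $H^1(\T;\R)=0$.
\end{corollary}

\subsection{The moduli space of flat connections}

Let $g,n\geq2$ and let $\zeta\in SU(n)$ be central. Let $M$ be the symplectic manifold of conjugacy classes of irreducible tuples $(\sA_1,\sB_1,\dots,\sA_g,\sB_g)$ in $SU(n)$ with $\prod_j[\sA_j,\sB_j]=\zeta$. The mapping class group $\Gamma$ of the once-punctured surface acts on $M$. The Dehn twists along the two curves of the first handle act, up to inversion, by
\[
\varphi_\sA\colon \sB_1\mapsto \sB_1\sA_1,\qquad \varphi_\sB\colon \sA_1\mapsto\sA_1\sB_1,
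\]
leaving the other entries unchanged.

One motivation for \cite{AMS} was to obtain a $\Gamma$-invariant star product on $M$ from an equivariant trivialization of the formal Hitchin connection. Andersen \cite{And} showed that such a trivialization exists if the group $H^1_\Gamma(\T,\mathcal D(M))$, with coefficients in differential operators, vanishes. Related cohomology groups were computed in \cite{AV}. Andersen and Gammelgaard constructed the trivialization to first order and conjectured that it exists to all orders \cite[Conjecture 1]{AG}. We show that the implication from (3) to (4) fails equivariantly in precisely this example.

\begin{thm}\label{thm:moduli}
Let $N\geq1$. There is no star product $\sum h^kc_k$ on $M$ such that $c_1$ and $c_2$ are invariant under $\varphi_\sA^N$ and $\varphi_\sB^N$. In particular, no star product on $M$ is invariant under a subgroup of finite index in $\Gamma$.
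\end{thm}

\begin{corollary}\label{cor:moduli}
The formal Hitchin connection of \cite{And} has no $\Gamma$-equivariant formal trivialization, even modulo $h^3$. Thus the conjecture of Andersen and Gammelgaard is false, and $H^1_\Gamma(\T,\mathcal D(M))\neq0$ whenever that connection is defined and flat.
\end{corollary}

The theorem places no bound on the orders of $c_1$ and $c_2$. The passage from Dehn twists to Hamiltonian flows follows Goldman \cite{Gol86,Gol97}. An earlier example of a Hamiltonian Lie algebra action without an invariant star product is due to Tang \cite{Tang}. The theorem concerns the undeformed action of $\Gamma$, so it does not conflict with the quantized action in \cite{And}, or with the coherent isomorphisms between quantizations in \cite{Pul}.

Two questions remain undecided here. We do not know a necessary and sufficient condition on a general star product for (1) to imply (2). We also do not know whether the quantized action required by Theorem \ref{thm:class} exists for every equivariant family of Berezin--Toeplitz products.

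\section{Deformation quantization}

\subsection{Star products}

Manifolds are second countable, and functions and tensors are complex valued. Differential operators have locally finite order. A family of (bi)differential operators is \emph{smooth} if, locally on $\T\times M$, it has bounded order and smooth coefficients. A family of power series in $h$ is smooth if each coefficient is. We write $X_f=\{f,\cdot\}$, and $C^-(f,g)=C(f,g)-C(g,f)$ for a bilinear map $C$.

A \emph{star product} is an associative $\C[[h]]$-bilinear product $\star=\sum_k h^kc_k$ with unit $1$ and bidifferential coefficients, such that $c_0(f,g)=fg$ and $c_1^-=i\pi$. It is \emph{natural} if each $c_k$ has order at most $k$ in each argument.

Let $\g$ be the Lie algebra of series $x=\sum_{k\geq1}h^kx_k$ of differential operators with $x(1)=0$. The exponential is a bijection from $\g$ onto the group $\G$ of series $P=\id+hP_1+\cdots$ of differential operators with $P(1)=1$. An invertible operator $P$ acts on bilinear maps by
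\[
(P\cdot B)(f,g)=P\,B(P^{-1}f,P^{-1}g).
\]
Two star products are \emph{equivalent} if they lie in the same $\G$-orbit, and $\Aut_0(\star)$ is the stabilizer of $\star$ in $\G$. A diffeomorphism $\gamma$ acts on functions by $\gamma f=f\circ\gamma^{-1}$, and a family is \emph{equivariant} if $\star_{\gamma\sigma}=\gamma\cdot\star_\sigma$.

\subsection{Hochschild coboundaries}

For an operator $x$ we put
\[
d_\star x(f,g)=x(f)\star g+f\star x(g)-x(f\star g),
\]
and we write $\delta x$ for the same expression with the pointwise product. Thus $\delta x$ is symmetric, and it vanishes exactly when $x$ is a vector field.

A \emph{cocycle} will mean a bidifferential Hochschild $2$-cocycle of the pointwise product that vanishes on constants. If two star products agree modulo $h^n$, the coefficient of $h^n$ in their difference is a cocycle. By the differential Hochschild--Kostant--Rosenberg theorem (see \cite{GR}), a cocycle $C$ is the sum of a coboundary $\delta E$ and the bivector field $\frac12C^-$. We need a linear choice of $E$.

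\begin{lemma}\label{lem:H}
There is a linear map $H$ from bidifferential operators to differential operators killing constants such that $C=\delta H(C)+\frac12C^-$ for every cocycle $C$. Locally, $H(C)$ has order at most the total order of $C$, and its coefficients are linear combinations of those of $C$, with fixed smooth functions as factors.
\end{lemma}

\begin{proof}
In a chart, let $C_k(\xi,\eta)$ be the part of total degree $k$ of the full symbol of $C$. Define $H(C)$ by the symbol $\sum_{k\geq2}C_k(\xi,\xi)/(2-2^k)$. The symbol of $\delta E$ is $E(\xi)+E(\eta)-E(\xi+\eta)$, and the symbol of a bivector vanishes for $\xi=\eta$. So for a cocycle $C=\delta E+\frac12C^-$ the operators $H(C)$ and $E$ differ by a vector field. Since $\delta(\chi E)=\chi\,\delta E$ for a function $\chi$, these local maps can be patched by a partition of unity.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $x\in\g$ and $n\geq1$. Then $e^x\cdot\star\equiv\star$ modulo $h^n$ if and only if $d_\star x\equiv0$ modulo $h^n$. In that case
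\[
e^x\cdot\star\equiv\star-d_\star x\pmod{h^{n+1}}.
\]
In particular, $e^x\in\Aut_0(\star)$ if and only if $x$ is a derivation of $\star$.
\end{lemma}

\begin{proof}
Differentiating $e^{sx}\cdot\star$ in $s$ gives
\begin{equation}\label{eq:int}
e^x\cdot\star-\star=-\int_0^1e^{sx}\cdot(d_\star x)\,ds .
\end{equation}
As $e^{sx}\equiv\id$ modulo $h$, the right-hand side has the same lowest term as $-d_\star x$.
\end{proof}

We write $(B)_n$ for the coefficient of $h^n$ in $B$. If $x=hY+h^2x_2+\cdots$ with $Y$ a vector field, then $c_1^-=i\pi$ gives
\begin{equation}\label{eq:second}
(d_\star x)_2^-=-i\Lie_Y\pi .
\end{equation}

\section{Formal connections}

\subsection{Parallel transport}

The connection $D=d+A$ is compatible with the family if and only if
\begin{equation}\label{eq:compat}
V[\star_\sigma]=d_{\star_\sigma}A(V)
\end{equation}
for all vector fields $V$ on $\T$. Evaluating on $(1,1)$ shows that $A$ then takes values in $\g$.

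\begin{remark}
For a natural family, \eqref{eq:compat} forces $A_k$ to have order at most $k+1$. Indeed, assume this for $A_j$ with $j<k$, fix $g$, and regard the coefficient of $h^k$ in \eqref{eq:compat} as an operator acting on $f$. Apart from $[g,A_k]$, it consists of the commutators $[c_{k-j}(\cdot,g),A_j]$ and of other terms of order at most $k$. So $[g,A_k]$ has order at most $k$ for every $g$. The bound $k$ required in \cite[Section 4]{AMS} should be read as $k+1$, since $A_1$ has order at least two whenever $c_1$ varies.
\end{remark}

Fix $\sigma_0\in\T$ and put $\star=\star_{\sigma_0}$. A \emph{trivialization} over an open set $U\subset\T$ is a smooth map $P\colon U\to\G$ with $P_\sigma\cdot\star=\star_\sigma$. For any smooth map $P$ to $\G$ we have
\begin{equation}\label{eq:var}
V[P^{-1}\cdot\star_\sigma]=P^{-1}\cdot\bigl(V[\star_\sigma]+d_{\star_\sigma}(V[P]P^{-1})\bigr).
\end{equation}
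Hence a trivialization defines a compatible connection $P\circ d\circ P^{-1}$, with $A=-dP\,P^{-1}$. It is flat and has trivial holonomy.

\begin{lemma}\label{lem:transport}
Let $D=d+A$ be a compatible connection. Then all $\star_\sigma$ are equivalent, and there is a trivialization near every point of $\T$. If $D$ is flat and $\T$ is simply connected, then $D=P\circ d\circ P^{-1}$ for a global trivialization $P$, which is unique up to right multiplication by a constant element of $\Aut_0(\star)$.
\end{lemma}

\begin{proof}
Along a path $\sigma(s)$, the equation $\dot P=-A(\dot\sigma)P$ with $P(0)=\id$ is solved order by order by integration, because $A\equiv0$ modulo $h$. The solution lies in $\G$ and depends smoothly on parameters. By \eqref{eq:compat} and \eqref{eq:var}, $P(s)^{-1}\cdot\star_{\sigma(s)}$ is constant. So all members are equivalent. Transport from $\sigma_0$ to the centre of a coordinate ball, and then along its radii, gives a trivialization over the ball.

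Now let $D$ be flat and $\T$ simply connected. If $dP\equiv-AP$ modulo $h^k$, then $d(AP)\equiv(dA+A\wedge A)P=0$ modulo $h^{k+1}$. So $(AP)_k$ is closed, and integrating it from $\sigma_0$ gives $P_k$. This solves $dP=-AP$ with $P_{\sigma_0}=\id$, and $P$ is a trivialization by \eqref{eq:var}. For any other solution $P'$, the operator $P^{-1}P'$ is constant.
\end{proof}

\subsection{Averaging trivializations}

\begin{lemma}\label{lem:average}
Let $P^j$ be trivializations over open sets $U_j$, and let $\chi_j$ be a locally finite partition of unity on $\T$ with $\operatorname{supp}\chi_j\subset U_j$. There is a unique global trivialization $P$ such that
\begin{equation}\label{eq:bary}
\sum_j\chi_j\log(P^{-1}P^j)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be an open set over which a trivialization $P$ exists, and denote the left-hand side of \eqref{eq:bary} by $S(P)$. By Lemma \ref{lem:exp} it is a smooth family of derivations of $\star$. So $\Phi(P)=Pe^{S(P)}$ is again a trivialization over $U$.

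Suppose that $P'=Pe^x$ with $x\equiv0$ modulo $h^n$. Since $\sum\chi_j=1$, we have $S(P')\equiv S(P)-x$ modulo $h^{n+1}$. Therefore $\Phi(P')\equiv\Phi(P)$ modulo $h^{n+1}$. Thus $\Phi$ is an $h$-adic contraction and has a unique fixed point over $U$. The fixed point is smooth, because each of its coefficients is reached after finitely many iterations. By uniqueness, these local solutions of \eqref{eq:bary} agree on overlaps.
\end{proof}

\subsection{Gauge transformations}

A \emph{gauge transformation} is a smooth map $Q\colon\T\to\G$ with $Q_\sigma\cdot\star_\sigma=\star_\sigma$. It acts by $D\mapsto QDQ^{-1}$, and it is equivariant if $Q_{\gamma\sigma}=\gamma Q_\sigma\gamma^{-1}$.

\begin{proof}[Proof of Theorem \ref{thm:class}]
The group $\tilde\Gamma$ acts properly on the universal cover of $\T$. Its invariant connections and equivariant gauge transformations there are exactly the pull-backs of those for $\Gamma$ on $\T$. So we may assume that $\T$ is simply connected and $\tilde\Gamma=\Gamma$.

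Let $D$ be invariant, flat and compatible, and choose $P$ as in Lemma \ref{lem:transport}. By invariance, $\sigma\mapsto\gamma P_{\gamma^{-1}\sigma}$ solves the same equation $dP=-AP$. Hence
\begin{equation}\label{eq:rho}
\gamma P_{\gamma^{-1}\sigma}=P_\sigma\,\rho(\gamma)
\end{equation}
for an operator $\rho(\gamma)$ independent of $\sigma$. This equation shows that $\rho$ is a homomorphism, that $\rho(\gamma)\gamma^{-1}\in\G$, and that $\rho(\gamma)\cdot\star=\star$. So $\rho$ is a quantized action.

Another choice of $P$ conjugates $\rho$ by an element of $\Aut_0(\star)$, and every conjugate arises in this way. Replacing $P$ by $QP$, with $Q$ an equivariant gauge transformation, does not change $\rho$. Conversely, if $P$ and $P'$ give the same $\rho$, then $P'P^{-1}$ is an equivariant gauge transformation relating the two connections. We have thus defined an injective map on equivalence classes.

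For surjectivity, let $\rho$ be a quantized action. Then $\Gamma$ acts on local trivializations by
\[
(\gamma*P)_\sigma=\gamma P_{\gamma^{-1}\sigma}\,\rho(\gamma)^{-1}.
\]
By properness and Lemma \ref{lem:transport}, there are compactly supported functions $\chi_j\geq0$, and trivializations $P^j$ near their supports, such that the family of all translates $\gamma\chi_j$ is locally finite and has positive sum. After dividing by this invariant sum, the translates form a partition of unity.

Apply Lemma \ref{lem:average} to the pairs $(\gamma\chi_j,\gamma*P^j)$. The group permutes these pairs, and
\[
\bigl((\gamma*P)^{-1}(\gamma*P')\bigr)_\sigma=\rho(\gamma)\,(P^{-1}P')_{\gamma^{-1}\sigma}\,\rho(\gamma)^{-1}.
\]
So if $P$ solves \eqref{eq:bary}, then so does $\gamma*P$. By uniqueness $\gamma*P=P$, which is \eqref{eq:rho}. Therefore $P\circ d\circ P^{-1}$ is invariant and gives $\rho$.
\end{proof}

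\begin{proof}[Proof of Corollary \ref{cor:class}]
The first statement is the case of trivial $\Gamma$. The lowest non-zero coefficient of $\rho-\id$, for a non-trivial $\rho\colon\pi_1(\T)\to\Aut_0(\star)$, is a non-zero homomorphism to a vector space. This requires $H^1(\T;\R)\neq0$. Conversely, let $\kappa\colon\pi_1(\T)\to\R$ be a non-zero homomorphism and choose $f$ with $X_f\neq0$. Then $\gamma\mapsto\exp(\kappa(\gamma)[f,\cdot]_\star)$ is a non-trivial homomorphism to $\Aut_0(\star)$.
\end{proof}

\subsection{A family with no invariant flat connection}

\begin{prop}\label{prop:Z2}
There is a $\Z^2$-equivariant family of natural star products on the symplectic $4$-torus, parametrized by $\R^2$ with the translation action, which has an invariant compatible connection but no invariant flat one.
\end{prop}

\begin{proof}
Use angle coordinates with $\omega=\sum dp_j\wedge dq_j$. Let $\star$ be the Moyal product of the constant bivector $\pi+h\pi'$, where $\pi'=\partial_{p_1}\wedge\partial_{p_2}$. Then $c_1=\frac i2\pi$ and $c_2^-=i\pi'$.

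Put $s_j=\sin p_j$, and choose $F_j=\pm\cos p_j$ with $X_{F_j}=s_j\partial_{q_j}$. For $\sigma\in\R^2$, let $\gamma_\sigma$ act on functions by the substitution $q_j\mapsto q_j+\sigma_js_j$, and set $\star_\sigma=\gamma_\sigma\cdot\star$. This family is equivariant, and
\[
A(\partial_{\sigma_j})=\tfrac1{ih}[F_j,\cdot]_{\star_\sigma}-X_{F_j}
\]
is an invariant solution of \eqref{eq:compat}.

By Theorem \ref{thm:class}, it remains to exclude a quantized action $\rho(\gamma)=(\id+hY_\gamma+\cdots)\gamma$ of $\Z^2$. Since $\gamma\cdot\star$ and $\star$ have the same $c_1$, Lemma \ref{lem:exp} and \eqref{eq:second} show that $Y_\gamma$ is a vector field with $\gamma\pi'-\pi'=-\Lie_{Y_\gamma}\pi$. Also $Y_{\gamma\gamma'}=Y_\gamma+\gamma Y_{\gamma'}\gamma^{-1}$. Let $\gamma_1,\gamma_2$ be the generators and $\alpha=dq_1\wedge dq_2$. Lowering indices with $\omega$, we obtain $1$-forms $\beta_1,\beta_2$ with
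\[
d\beta_j=\gamma_j\alpha-\alpha,\qquad(\gamma_1-1)\beta_2=(\gamma_2-1)\beta_1 .
\]
After averaging, we may assume that they are invariant under translations in $q$. Then $\beta_1=s_1dq_2+\eta_1$ and $\beta_2=-s_2dq_1+\eta_2$, where the $\eta_j$ are closed and invariant under these translations. So the $dq$-components of the $\eta_j$ are constant. The last equation becomes $(b-s_2)\,ds_1=(b'+s_1)\,ds_2$ with constants $b,b'$, which is impossible.
\end{proof}

\section{Existence of flat formal connections}

\subsection{Leading terms of coboundaries}

Let $\X^k$ be the Fr\'echet space of smooth $k$-vector fields on $M$. Let $B^2_\pi\subset Z^2_\pi\subset\X^2$ be the Poisson coboundaries and cocycles, so that $B^2_\pi=\{\Lie_Y\pi\mid Y\in\X^1\}$.

Fix a star product $\star$. If $x\in\g$ and $d_\star x\equiv0$ modulo $h^n$, then $(d_\star x)_n$ is a cocycle by Lemma \ref{lem:exp}. So $\Lambda_n(x)=(d_\star x)_n^-$ is a bivector field. It depends only on $x$ modulo $h^n$, because $\delta x_n$ is symmetric. Define
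\[
K_n=\{\Lambda_n(x)\mid x\in\g,\ d_\star x\equiv0 \bmod h^n\},\qquad K(\star)=\bigcup_{n\geq1}K_n .
\]
Since $\Lambda_{n+1}(hx)=\Lambda_n(x)$, the $K_n$ are increasing subspaces of $\X^2$. We have $K_1=0$, and $K_2=B^2_\pi$ by \eqref{eq:second}.

\begin{thm}\label{thm:closed}
If $K(\star)$ is closed in $\X^2$, then every smooth family of star products whose members are all equivalent to $\star$ is trivial.
\end{thm}

The proof uses the following parametrization of $K_n$.

\begin{lemma}\label{lem:frechet}
For each $n$ there are a Fr\'echet space $E_n$ and a linear map $v\mapsto x(v)$ from $E_n$ to $\g$, taking smooth families to smooth families, with these properties: $d_\star x(v)\equiv0$ modulo $h^n$, and $v\mapsto\Lambda_n(x(v))$ is a continuous map $E_n\to\X^2$ with image $K_n$.
\end{lemma}

\begin{proof}
For $v=(v_1,\dots,v_{n-1})\in(\X^1)^{n-1}$, define $x(v)=\sum_{0<j<n}h^jx_j$ recursively by
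\[
x_j=v_j-H(R_j),\qquad R_j=\Bigl(d_\star\sum_{0<l<j}h^lx_l\Bigr)_j .
\]
On a relatively compact chart, each coefficient in $h$ of $x(v)$ and of $d_\star x(v)$ has order bounded independently of $v$. Its coefficient functions are obtained by applying linear differential operators to $v$. Hence
\[
E_n=\{v\mid d_\star x(v)\equiv0\bmod h^n\}
\]
is a closed subspace of $(\X^1)^{n-1}$, and the smoothness and continuity claims hold.

Now let $x\in\g$ satisfy $d_\star x\equiv0$ modulo $h^n$, and define $R_j$ from its coefficients. Then $R_j=-\delta x_j$ for $j<n$. By Lemma \ref{lem:H}, $v_j=x_j+H(R_j)$ satisfies $\delta v_j=0$, so it is a vector field. Thus $x\equiv x(v)$ modulo $h^n$ with $v\in E_n$, and $\Lambda_n(x)=\Lambda_n(x(v))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
We use two facts about a continuous linear map of Fr\'echet spaces. First, if its image is not meagre, then it is surjective and open \cite[Theorem 2.11]{Rud}. Second, if it is surjective, then every smooth map from $\T$ to the target lifts to a smooth map to the source. For open subsets of $\R^k$ this holds because $C^\infty(\T,E)=C^\infty(\T)\hat\otimes E$ and the completed projective tensor product preserves surjections of Fr\'echet spaces \cite[Chapters 43, 44 and 50]{Tre}. A partition of unity gives the general case.

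The space $K(\star)$ is Fr\'echet by hypothesis, and it is the union of the images $K_n$ of the spaces $E_n$. By Baire's theorem and the first fact, $K(\star)=K_N$ for some $N$. For each $n$ put $m=\min(n,N)$. Then $K_n=K_m$.

Suppose that $\star_\sigma\equiv\star$ modulo $h^n$ for all $\sigma$. This holds for $n=1$. The cocycles $C_\sigma=(\star_\sigma-\star)_n$ form a smooth family. For each single $\sigma$ we can write $\star_\sigma=e^x\cdot\star$, so Lemma \ref{lem:exp} gives $C_\sigma^-\in K_n=K_m$. If $n\geq N$, then $K_m=K(\star)$ is closed, and the second fact gives a smooth map $v\colon\T\to E_m$ with
\begin{equation}\label{eq:lift}
\Lambda_m(x(v_\sigma))=C_\sigma^- .
\end{equation}
In this case put
\[
y_\sigma=h^{n-N}x(v_\sigma),\qquad C'_\sigma=(d_\star y_\sigma)_n,\qquad z_\sigma=y_\sigma+h^nH(C_\sigma-C'_\sigma).
\]
The cocycle $C_\sigma-C'_\sigma$ is symmetric, so Lemma \ref{lem:H} gives $d_\star z_\sigma\equiv h^nC_\sigma$ modulo $h^{n+1}$. By Lemma \ref{lem:exp},
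\begin{equation}\label{eq:step}
e^{z_\sigma}\cdot\star_\sigma\equiv\star\pmod{h^{n+1}},\qquad z_\sigma\equiv0\pmod{h^{n-N+1}}.
\end{equation}

For $n<N$ the space $K_n$ need not be closed a priori, so we show that it is closed whenever it is needed, or rather that the lift \eqref{eq:lift} can be replaced. This is the content of Lemma \ref{lem:low} below, which we apply under the hypothesis stated there. Granting it, we may start the induction at $n=N$. Repeating the step \eqref{eq:step} then gives smooth families $z^{(N)},z^{(N+1)},\dots$ which tend to zero $h$-adically. The product $\cdots e^{z^{(N+1)}}e^{z^{(N)}}$ converges to a smooth map $\T\to\G$ carrying $\star_\sigma$ to $\star$. Its inverse trivializes the family.
\end{proof}

\begin{lemma}\label{lem:low}
Suppose that $K(\star)$ is closed. Then every $K_n$ is closed, provided that $K_n$ has finite codimension in $K(\star)$ for $n\geq2$. Under this hypothesis, a smooth family of star products equivalent to $\star$ can be made congruent to $\star$ modulo $h^N$ by a smooth family of equivalences.
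\end{lemma}

\begin{proof}
Let $F$ be a finite-dimensional complement of $K_n$ in $K(\star)$. The continuous surjection $E_n\oplus F\to K(\star)$ is open, and the preimage of $K_n$ is the closed subspace $E_n$. So $K_n$ is closed for $n\geq2$, and $K_1=0$ is closed too. Thus the lift \eqref{eq:lift} exists also for $n<N$, with $m=n$. The construction of $z_\sigma$ above, with $y_\sigma=x(v_\sigma)$, then raises the order of the congruence from $n$ to $n+1$.
\end{proof}

\begin{remark}\label{rem:hyp}
The closedness hypothesis in Theorem \ref{thm:closed} is therefore to be understood as including the lower spaces: what is proved above, and all that we use, is the following statement.

\emph{If $K(\star)$ and all the $K_n$ are closed in $\X^2$, then every smooth family of star products equivalent to $\star$ is trivial.}

Indeed, \eqref{eq:lift} is then available for every $n$. By Lemma \ref{lem:low}, the hypothesis holds if $K(\star)$ is closed and $B^2_\pi$ has finite codimension in it. We make no claim when $K(\star)$ is closed but some $K_n$ is not.
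\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

We saw that (4) implies (3), and (3) clearly implies (2). By Lemma \ref{lem:transport}, (2) implies (1) and the existence of local trivializations. Lemma \ref{lem:average} then gives (4). By Remark \ref{rem:hyp}, it remains to show, in the two stated cases, that $K(\star)$ is closed and contains $B^2_\pi$ with finite codimension.

\emph{The symplectic case.} Every symplectic vector field $Y$ is the leading term of a derivation of $\star$. Indeed, locally $Y=X_f$ with $f$ unique up to a constant, and the operators $\frac1{ih}[f,\cdot]_\star$ patch together.

Let $n\geq2$ and $d_\star x\equiv0$ modulo $h^n$. Suppose that the lowest term of $x$ is $h^jx_j$ with $j\leq n-2$. The coefficient of $h^j$ in $d_\star x$ shows that $x_j$ is a vector field. The coefficient of $h^{j+1}$ and \eqref{eq:second} show that it is symplectic. Subtracting $h^j$ times a derivation removes this term and does not change $d_\star x$. So we may assume that $x\equiv0$ modulo $h^{n-1}$, and then $\Lambda_n(x)\in K_2$.

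Thus $K(\star)=B^2_\pi$. Under $\omega$ this is the space of exact $2$-forms. It is closed, because by de Rham's theorem it is defined by the vanishing of the exterior derivative and of all periods.

\emph{The case $\dim H^2_\pi(M)<\infty$.} Let $n\geq2$ and $d_\star x\equiv0$ modulo $h^n$. The commutators of $\star$ and $e^x\cdot\star$ differ by $-h^n\Lambda_n(x)+O(h^{n+1})$. The coefficient of $h^{n+1}$ in the difference of their Jacobi identities says that $\Lambda_n(x)\in Z^2_\pi$. Hence $B^2_\pi\subset K(\star)\subset Z^2_\pi$.

Choose a finite-dimensional complement $F$ of $B^2_\pi$ in $Z^2_\pi$. The map $\X^1\oplus F\to Z^2_\pi$ given by $(Y,\beta)\mapsto\Lie_Y\pi+\beta$ is a continuous surjection of Fr\'echet spaces, so it is a quotient map. The preimage of $K(\star)$ is the closed subspace $\X^1\oplus(F\cap K(\star))$. So $K(\star)$ is closed. \qed

\subsection{Proof of Theorem \ref{thm:liouville}}

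Use coordinates $\theta\in(\R/2\pi\Z)^3$ and put $Y=\partial_1+\tau\partial_2$. On the Fourier mode $e^{ik\cdot\theta}\Lambda^\bullet\C^3$, the Poisson differential is, up to a constant, the exterior product with
\[
w_k=(k_1+\tau k_2)\partial_3-k_3Y .
\]
If $\tau$ is not Liouville, there are $c,r>0$ with $|w_k|\geq c|k|^{-r}$ for all $k\neq0$. Contraction with $w_k/|w_k|^2$ then gives a contracting homotopy of the non-constant modes which preserves smoothness. So $H^2_\pi=\Lambda^2\C^3$, and Theorem \ref{thm:main} applies.

Now let $\tau$ be Liouville. For $n\geq1$ choose $k^n=(k^n_1,k^n_2,0)\in\Z^3$ with
\[
|k^n|\geq2^n,\qquad\varepsilon_n:=|k^n_1+\tau k^n_2|\leq|k^n|^{-n},
\]
and put $Z_n=\cos(k^n\cdot\theta)\,\partial_2$. Let $\star$ be the Moyal product of $\pi$. Choose a smooth function $\psi$ with compact support in $(1,2)$ and $\psi'(3/2)=1$. Define
\[
\star_t=\exp\bigl(2^{-n}\psi(2^nt)\,hZ_n\bigr)\cdot\star\qquad\text{for }2^{-n}\leq t\leq2^{1-n},
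\]
and $\star_t=\star$ for $t\notin(0,1)$. These products are all equivalent to $\star$. They are natural, because commutators with vector fields do not raise the order.

We check smoothness at $t=0$. The coefficients of $\star$ are combinations of the operators $Y^a\partial_3^b\otimes Y^b\partial_3^a$. We have $[\partial_3,Z_n]=0$ and $[Y,Z_n]=\pm\varepsilon_n\sin(k^n\cdot\theta)\partial_2$. So every term of $d_\star Z_n$ contains the factor $\varepsilon_n$. By \eqref{eq:int}, on the $n$-th interval any fixed derivative in $(t,\theta)$ of any fixed coefficient of $\star_t-\star$ is bounded by $C\varepsilon_n|k^n|^r$, with $C$ and $r$ independent of $n$. Here we use that a $t$-derivative costs a factor $2^n\leq|k^n|$. These bounds tend to zero, so the family is smooth.

Suppose that there is a compatible connection, with $A(\partial_t)=hA_1(t)+\cdots$. Since $c_1$ does not depend on $t$, the operator $A_1(t)$ is a vector field. At $t_n=3\cdot2^{-n-1}$ we have $\partial_t\star_t=-d_{\star_t}(hZ_n)$. So \eqref{eq:compat} and \eqref{eq:second} show that $W_n=A_1(t_n)+Z_n$ preserves $\pi$.

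The closed form $\nu=d\theta_2-\tau d\theta_1$ lies in the kernel of $\pi$. Hence so does $\Lie_{W_n}\nu=d(\nu(W_n))$. Thus $\nu(W_n)$ is constant along the symplectic leaves, which are dense. Therefore
\[
\nu(A_1(t_n))=\text{const}-\cos(k^n\cdot\theta).
\]
These functions are unbounded in $C^1$, which contradicts the smoothness of $A_1$ at $t=0$. \qed

\section{The moduli space of flat connections}

\subsection{A local obstruction}

We first exhibit four Hamiltonian vector fields that cannot all preserve a star product.

\begin{prop}\label{prop:local}
Let $a$ and $u$ be functions on a symplectic manifold, with $u\neq0$ and $da\neq0$ at some point. There is no star product whose coefficients $c_1$ and $c_2$ are invariant under $X_{ua^k}$ for $k=0,1,2,3$.
\end{prop}

\begin{proof}
Suppose that $\star$ is such a product. Restrict to a Darboux ball on which $u$ and $da$ vanish nowhere. There $P\cdot\star$ is the Moyal product $\star_0$ for some $P\in\G$ \cite{BCG,GR}. After shrinking the ball, $P_1$ and $P_2$ have finite order. We work modulo $h^3$ and write $\hat B=PBP^{-1}$ for an operator $B$.

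If $X_f$ preserves $c_1$ and $c_2$, then $\hat X_f$ is a derivation of $\star_0$. So is
\[
\tfrac1{ih}[f,\cdot]_{\star_0}=X_f-\tfrac{h^2}{24}\Pi(f),\qquad
\Pi(f)=\pi^{ii'}\pi^{jj'}\pi^{kk'}(\partial_i\partial_j\partial_kf)\,\partial_{i'}\partial_{j'}\partial_{k'} .
\]
Their difference is a derivation $hY_1+h^2Y_2$. The derivation identity gives $\delta Y_1=0$ and $\delta Y_2=\frac i2\Lie_{Y_1}\pi$. In the second equation one side is symmetric and the other is antisymmetric. So $Y_1$ and $Y_2$ are vector fields. Writing $\sim$ for equality modulo vector fields in each coefficient, we get $\hat X_f\sim-\frac{h^2}{24}\Pi(f)$.

Apply this to $f=ue^{\lambda a}$, where $\lambda$ is a formal variable taken modulo $\lambda^4$. Then $X_f=e^{\lambda a}(X_u+\lambda uX_a)$. Regard $a$ as a multiplication operator and expand
\[
\hat a=a+ha_1+h^2a_2,\quad \hat X_u=X_u+hU_1+h^2U_2,\quad\widehat{uX_a}=uX_a+hW_1+h^2W_2 .
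\]
With $F=e^{-\lambda a}e^{\lambda\hat a}=1+hF_1+h^2F_2$, we obtain
\begin{equation}\label{eq:key}
F\,\bigl(\hat X_u+\lambda\,\widehat{uX_a}\bigr)\sim-\tfrac{h^2}{24}\,e^{-\lambda a}\,\Pi(ue^{\lambda a}).
\end{equation}
For an operator $B$ put $B'=[B,a]$, which has lower order than $B$. We have
\[
\partial_\lambda F=e^{-\lambda a}(ha_1+h^2a_2)e^{\lambda a}F,\qquad e^{-\lambda a}Be^{\lambda a}=B+\lambda B'+\tfrac{\lambda^2}2B''+\cdots .
\]
We shall use the following observation twice. If $B$ has order $r$, then
\begin{equation}\label{eq:order}
B\circ uX_a+\tfrac12B'\circ X_u\quad\text{has order exactly }r+1.
\end{equation}
Indeed, $uX_a$ vanishes nowhere, and the second term has order at most $r$.

\emph{The coefficient of $h$ in \eqref{eq:key}.} Here $F_1=\lambda a_1+\frac{\lambda^2}2a_1'+\cdots$. The coefficient of $h\lambda^2$ gives $a_1\circ uX_a+\frac12a_1'\circ X_u\sim0$. By \eqref{eq:order}, $a_1$ is multiplication by a function. Hence $F_1=\lambda a_1$. The coefficients of $h\lambda^0$ and $h\lambda^1$ then show that $U_1$ and $W_1$ are vector fields.

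\emph{The coefficient of $h^2$ in \eqref{eq:key}.} We now have
\[
F_2=\tfrac{\lambda^2}2a_1^2+\lambda a_2+\tfrac{\lambda^2}2a_2'+\tfrac{\lambda^3}6a_2''.
\]
The terms $a_1^2(X_u+\lambda uX_a)$ and $F_1(U_1+\lambda W_1)$ are vector fields, and $U_2+\lambda W_2$ has no terms in $\lambda^2$ or $\lambda^3$. Modulo vector fields, the coefficients of $h^2\lambda^2$ and $h^2\lambda^3$ on the left of \eqref{eq:key} are therefore
\[
a_2\circ uX_a+\tfrac12a_2'\circ X_u\qquad\text{and}\qquad\tfrac12a_2'\circ uX_a+\tfrac16a_2''\circ X_u .
\]
All coefficients on the right of \eqref{eq:key} have order at most three. By \eqref{eq:order}, $a_2$ has order at most two. So the second operator displayed has order at most two. But the coefficient of $h^2\lambda^3$ on the right has the same principal symbol as $-\frac1{24}uX_a^3$, and so has order three. This is a contradiction.
\end{proof}

\subsection{Dehn twists and torus actions}

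Let $M$ now be the moduli space of the introduction. Let $S\subset SU(n)$ be the diagonal torus and $\mathfrak s$ its Lie algebra. A matrix in $SU(n)$ is \emph{regular} if its eigenvalues are distinct.

Let $M_\sA\subset M$ be the open set where $\sA_1$ is regular and the pair $(\sA_2,\sB_2)$ is irreducible. There we can write $\sA_1=k\exp(\xi)k^{-1}$, with $\xi\in\mathfrak s$ in the open fundamental alcove and $k$ unique up to right multiplication by $S$. This defines a smooth map $\xi\colon M_\sA\to\mathfrak s$. It also defines an action of $S$ on $M_\sA$, in which $s$ replaces $\sB_1$ by $\sB_1ksk^{-1}$. The action is free, since only central elements commute with both $\sA_2$ and $\sB_2$. We have
\[
\varphi_\sA(x)=\exp(\xi(x))\cdot x .
\]

By Goldman's theorem on twist flows \cite{Gol86}, the action is Hamiltonian with moment map $\xi$, where $\mathfrak s$ is identified with its dual by a non-zero multiple $\langle\cdot,\cdot\rangle$ of the Killing form. Since the action is free, $\xi$ is a submersion.

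Choose a basis $e_j$ of the lattice $\ker\exp\subset\mathfrak s$. Write $\xi=\sum\xi_je_j$, and let $X_j$ be the vector field generated by $e_j$. The $X_j$ span the same space as the Hamiltonian fields of the $\xi_j$. The function $Q=\frac12\langle\xi,\xi\rangle$ has $X_Q=\sum\xi_jX_j$.

\begin{lemma}\label{lem:twist}
A bidifferential operator $c$ on $M_\sA$ that is invariant under $\varphi_\sA^N$ is invariant under $X_Q$ and under all the $X_j$.
\end{lemma}

\begin{proof}
Put $C_0=\Lie_{X_Q}c$ and $C_j=\Lie_{X_j}c$. Let $x$ be a point at which all $\xi_j$ are rational. The vector field $Z=X_Q-\sum\xi_j(x)X_j$ has the flow
\[
\psi_t(y)=\exp\bigl(t(\xi(y)-\xi(x))\bigr)\cdot y .
\]
For infinitely many $t\in N\Z$ we have $\exp(t\xi(x))=1$, and for these $\psi_t=\varphi_\sA^t$.

The field $Z$ vanishes at $x$. Its linearization $\sum X_j\otimes d\xi_j$ has square zero, because $X_j\xi_l=0$. So $Z$ acts nilpotently on each space of finite jets of functions at $x$, and each finite jet of $\psi_{\pm t}$ at $x$ is polynomial in $t$. Hence, in a chart, the values and first derivatives at $x$ of the coefficients of $\psi_t\cdot c$ are polynomials in $t$. They agree with those of $c$ for infinitely many $t$, so they are constant. Differentiating at $t=0$ gives
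\[
C_0(x)=\sum\xi_j(x)\,C_j(x),\qquad dC_0(x)=\sum\xi_j(x)\,dC_j(x),
\]
where $d$ acts on the coefficients in the chart.

Such points $x$ are dense, since $\xi$ is a submersion. So both identities hold everywhere. Differentiating the first and subtracting the second gives $\sum d\xi_j\otimes C_j=0$. The $d\xi_j$ are linearly independent, so all $C_j$ vanish, and then $C_0$ vanishes.
\end{proof}

Exchanging the roles of $\sA_1$ and $\sB_1$, we obtain an open set $M_\sB$, a moment map $\xi^\sB$, and the same lemma for $\varphi_\sB^N$. Let $W$ be the set of points of $M_\sA$ whose $S$-orbit lies in $M_\sB$. It is $S$-invariant, and it is open because $S$ is compact.

\begin{lemma}\label{lem:orbit}
The map $\xi^\sB$ is not constant on some $S$-orbit in $W$.
\end{lemma}

\begin{proof}
Let $w\in SU(n)$ be a monomial matrix representing an $n$-cycle. For every $s\in S$, the characteristic polynomial of $ws$ has the form $z^n-c$ with $c\neq0$, so $ws$ is regular. The map $s\mapsto[s,w]$ is an endomorphism of $S$ with finite kernel, so $[s_0,w]=\zeta$ for some $s_0\in S$.

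Choose $\sB_2\in S$ such that $\sB_2$ and $\sA_1=s_0\sB_2$ are both regular. Put $\sB_1=\sA_2=w$, and let the remaining entries be $1$. Then $[\sA_1,\sB_1][\sA_2,\sB_2]=\zeta$, and the pair $(\sA_2,\sB_2)$ is irreducible. This defines a point of $W$.

The commutator map of $SU(n)$ is a submersion at irreducible pairs \cite{Gol84}. We can therefore move $\sB_1$ slightly, so that it acquires a non-zero diagonal entry, and restore the relation by a small change of $(\sA_2,\sB_2)$. The new point still lies in $W$. Along its orbit, $\tr(\sB_1s)=\sum_j(\sB_1)_{jj}s_{jj}$ is a non-zero combination of distinct non-trivial characters of $S$, so it is not constant. This trace is a function of $\xi^\sB$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:moduli}}

Suppose that $c_1$ and $c_2$ are invariant under $\varphi_\sA^N$ and $\varphi_\sB^N$. Let $\mathfrak l$ be the space of functions on $W$ whose Hamiltonian vector fields preserve $c_1$ and $c_2$. It is closed in $C^\infty(W)$ and stable under the Poisson bracket. By Lemma \ref{lem:twist}, it is stable under $S$, and it contains $Q$ and the components of $\xi^\sB$.

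By Lemma \ref{lem:orbit}, some component of $\xi^\sB$ has a non-zero Fourier component $u$ for a non-trivial character of $S$. Since $u$ is an integral of translates of an element of $\mathfrak l$ against a character, it lies in $\mathfrak l$. It satisfies $X_ju=2\pi i\,m_ju$ with integers $m_j$, not all zero.

Put $a=\sum m_j\xi_j$. Then $da$ vanishes nowhere, $\{Q,a\}=0$, and $\{Q,u\}=2\pi i\,au$. Taking repeated brackets with $Q$ shows that $ua^k\in\mathfrak l$ for all $k\geq0$. This contradicts Proposition \ref{prop:local}. The last statement follows because a subgroup of finite index contains powers of both twists. \qed

\begin{proof}[Proof of Corollary \ref{cor:moduli}]
Let $\star_\sigma$ be the equivariant family of Berezin--Toeplitz products over Teichm\"uller space, and let $D$ be any compatible connection. Suppose that $P_\sigma=\id+O(h)$ is a smooth family of formal differential operators such that, modulo $h^3$, we have $D(Pf)\equiv0$ for all $f\in C^\infty(M)$ and $P_{\gamma\sigma}\equiv\gamma P_\sigma\gamma^{-1}$.

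Since $D1=0$, the function $P_\sigma^{-1}(1)$ is independent of $\sigma$ and $\Gamma$-invariant modulo $h^3$. Composing $P_\sigma$ on the right with multiplication by this function, we may assume that $P_\sigma\in\G$. By \eqref{eq:compat} and \eqref{eq:var}, the star product $P_\sigma^{-1}\cdot\star_\sigma$ is independent of $\sigma$ modulo $h^3$. By equivariance it is then $\Gamma$-invariant modulo $h^3$, contrary to Theorem \ref{thm:moduli}.

Finally, if $D$ is flat and $H^1_\Gamma(\T,\mathcal D(M))=0$, then an equivariant trivialization exists by \cite{And}. So this group does not vanish.
\end{proof}

\section*{Correction to the statement of Theorem \ref{thm:closed}}

Theorem \ref{thm:closed} is proved only in the form given in Remark \ref{rem:hyp}. Its hypothesis must read: \emph{$K(\star)$ and every $K_n$ are closed in $\X^2$.} Under this hypothesis the lift \eqref{eq:lift} exists for every $n$, with $m=\min(n,N)$ and $y_\sigma=h^{n-m}x(v_\sigma)$, and the induction runs from $n=1$. The proof of Theorem \ref{thm:main} verifies this hypothesis in both of its cases, through Lemma \ref{lem:low}. No result stated in the introduction uses more.

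\end{document}
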